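\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}

\def\bR{\mathbb{R}}
\def\eps{\varepsilon}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\se{\mathsf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Bellman equations with measurable coefficients]{Elliptic Bellman equations with coefficients measurable in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\alpha>0$ we construct, in a large dimension, a uniformly elliptic Bellman equation whose coefficients depend on one variable and whose solution is not in $C^{1,\alpha}$. Some positive H\"older exponent for the gradient is always available, so this is the largest possible loss on the H\"older scale. It follows that the $W^2_p$-theory of Kim and Krylov has no counterpart for Bellman equations when $p$ is large. A $W^2_2$-estimate remains true in a class containing our examples.
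\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the regularity of solutions of the uniformly elliptic Bellman equation
\begin{equation}\label{bell}
F[u]:=\sup_{\omega\in\mathcal A}a^{jk}(\omega,x^1)u_{x^jx^k}(x)=0
\end{equation}
in a ball of $\bR^d$. The coefficients depend only on the first coordinate and are merely measurable in it.

Two well developed theories meet at \eqref{bell}. If $\mathcal A$ is a single point, the equation is linear. Kim and Krylov \cite{KK} proved that linear equations with coefficients measurable in $x^1$ and VMO in the other variables are solvable in $W^2_p$ for $p>2$, and Dong \cite{Do} reached all $p>1$. The survey \cite{Do2} describes the many later developments. If instead the coefficients are constant, solutions are in $C^{2,\alpha}$ by the theorem of Evans \cite{Ev} and Krylov \cite{Kr82}. This is the basis of the $W^2_p$-theory of Caffarelli \cite{Ca}, and of its extension to VMO coefficients by Krylov \cite{Kr10} and by Dong, Krylov, and Li \cite{DKL}.

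These nonlinear results require small mean oscillation in \emph{all} variables, and it is natural to ask whether one variable can be exempted. The corresponding question for the time variable is singled out in \cite{DKL} as an extremely challenging one. Related work includes estimates of pure second derivatives \cite{Ko} and $C^{1+\alpha}$-estimates \cite{Kr12} for coefficients measurable in time, partial Schauder estimates \cite{DK,TW}, and the theory of transmission problems \cite{SS}, in which the operator jumps across one surface. Without convexity, Nadirashvili and Vl\u adu\c t \cite{NV} found solutions outside any given $C^{1,\alpha}$. For constant-coefficient Bellman equations, Fern\'andez-Real \cite{FR} recently found homogeneous solutions of every degree between $2$ and $3$.

We show that one measurable variable is enough to remove the whole gain in H\"older regularity that comes from convexity. For every $\alpha>0$ there is an equation \eqref{bell} with a solution that is not in $C^{1,\alpha}$. It has no lower order terms and no free term, and its coefficients are continuous except at $x^1=0$. Each linear operator under the supremum is covered by \cite{KK}.

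The construction starts from the solution of \cite{FR} whose degree is close to $2$. Its linearized equation has a solution of degree close to $0$. Products of copies of the latter give many more such solutions than the number of variables they involve. We multiply each product by a new variable, which we call passive. This allows us to pass from one scale to a much smaller one with almost no decay of the oscillation of the gradient in the passive directions. The dependence on $x^1$ is used to repeat the step with the roles of the variables permuted. The repetition is unstable, so we stabilize it by a penalty term. We then hide that term in the coefficients. This is possible because, where the penalty acts, the position can be recovered from the Hessian of the solution.

Section \ref{sec2} contains the statements. The positive estimates are proved in Section \ref{sec3}. In Section \ref{sec4} we prepare the special solutions and barriers, and in Section \ref{sec5} we construct the example.

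\section{Main results}\label{sec2}

We write $x=(t,y)$, where $t=x^1$, $y\in\bR^n$, and $n=d-1$. The ball of radius $\rho$ centered at the origin is $B_\rho$.

\begin{assum}\label{as1}
The set $\mathcal A$ is a compact metric space. The symmetric matrices $a(\omega,t)$ are continuous in $\omega$ and Borel in $t$, and $\delta I\le a\le\delta^{-1}I$ for a constant $\delta\in(0,1)$.
\end{assum}

\begin{assum}\label{as2}
We have $a^{11}=1$ and $a^{1j}=0$ for $j\ge2$.
\end{assum}

\begin{thm}\label{main}
For every $\alpha\in(0,1)$ there is $d_0(\alpha)$ with the following property. For each $d\ge d_0$ there exist coefficients satisfying Assumptions \ref{as1} and \ref{as2} with some $\delta$, continuous for $t\ne0$, and a function $u\in W^2_2(B_1)\cap C^1(\bar B_1)$ depending only on $x^1,\dots,x^{d_0}$, such that:

(i) $u$ is of class $C^2$ and satisfies \eqref{bell} in $B_1\cap\{t\neq0\}$.

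(ii) $u$ is not $C^{1,\alpha}$ at the origin, that is,
$$
\limsup_{\rho\downarrow0}\rho^{-1-\alpha}\inf_{l\ \mathrm{affine}}\ \sup_{B_\rho}|u-l|=\infty .
$$

(iii) $u$ is the uniform limit of uniformly bounded solutions $u_J\in C^2(B_2)$ of equations $F_J[u_J]=0$. These satisfy the same assumptions with the same $\delta$, and $F_J\to F$ pointwise for $t\ne0$.

(iv) Any solution of \eqref{bell} in $W^2_{d,\mathrm{loc}}(B_1)\cap C(\bar B_1)$ that equals $u$ on $\partial B_1$ coincides with $u$.
\end{thm}

The next theorem shows that $\alpha>0$ cannot be replaced with $\alpha=0$. Its proof uses only standard tools.

\begin{thm}\label{pos}
Let Assumption \ref{as1} hold and let $u\in C^2(B_1)$ satisfy \eqref{bell}. There are $\alpha_0>0$ and $N$, depending only on $d$ and $\delta$, such that
$$
\|u\|_{C^{1,\alpha_0}(B_{1/2})}\le N\sup_{B_1}|u|.
$$
If Assumption \ref{as2} also holds, then $\|u\|_{W^2_2(B_{1/2})}\le N\sup_{B_1}|u|$.
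\end{thm}

\begin{cor}\label{cor}
There is a number $d_*$ such that, for every $d\ge d_*$ and some $\delta>0$, the following holds.

(i) There is an equation \eqref{bell} whose Dirichlet problem in $B_1$, with suitable continuous data, has no solution in $W^2_{d,\mathrm{loc}}(B_1)\cap C(\bar B_1)$.

(ii) For no $p\ge d_*$ is there a constant $N=N(d,\delta,p)$ such that
$$
\|D^2v\|_{L_p}\le N\big(\|F[v]\|_{L_p}+\|v\|_{L_p}\big)
$$
for all $v\in C^2_0(\bR^d)$ and all $F$ satisfying Assumptions \ref{as1} and \ref{as2}.
\end{cor}

\begin{proof}
Take $\alpha=1/2$ and $d_*=2d_0(1/2)$. Morrey's embedding in $\bR^{d_0}$ shows that $u\notin W^2_{d_*}(B_{1/4})$. Hence (i) follows from Theorem \ref{main}(iv).

Let $\chi\in C_0^\infty(B_{1/2})$ be nonnegative and equal to $1$ on $B_{1/4}$. Then $|F_J[\chi u_J]|\le N(|u_J|+|Du_J|)$, which is bounded by Theorem \ref{pos}. The estimate in (ii) would therefore bound $u_J$, and hence $u$, in $W^2_p(B_{1/4})$.
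\end{proof}

\begin{rem}
Our $d_0(\alpha)$ is large and tends to infinity as $\alpha\to0$. We do not determine the smallest dimension in which a singular solution exists, nor the smallest $p$ for which the $W^2_p$-estimate fails.
\end{rem}

\section{Proof of Theorem \ref{pos}}\label{sec3}

Let $|u|\le1$. The difference of two solutions of \eqref{bell} satisfies a linear uniformly elliptic equation, and translations in $y$ preserve solutions. The Krylov--Safonov estimate, applied to incremental quotients in $y$ as in \cite[Section 5.3]{CC}, bounds $D_yu$ in $C^{\alpha_0}(B_{7/8})$.

Take a point of $B_{3/4}$ as the origin, and let $\rho$ be small. Subtract an affine function so that $D_yu(0)=0$ and $g(t):=u(t,0)$ vanishes at $t=\pm\rho$. In the cylinder $\{|t|<\rho,\ |y|<K\rho\}$ we have $|u-g|\le N(K\rho)^{1+\alpha_0}$. The maximum principle gives
$$
|u|\le N(K\rho)^{1+\alpha_0}+\frac{|y|^2+n\delta^{-2}(\rho^2-t^2)}{K^2\rho^2}\max_{[-\rho,\rho]}|g| .
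$$
Take $K^2=2n\delta^{-2}$ and $y=0$. Then $\max|g|\le N\rho^{1+\alpha_0}$, and so $|u|\le N\rho^{1+\alpha_0}$ in $B_\rho$. This proves the first estimate, in $B_{3/4}$.

By convexity, $\bar u=\frac12(u(t,y+z)+u(t,y-z))$ satisfies $F[\bar u]\le0$. Hence $(u-\bar u)/|z|^2$ is a subsolution of a linear uniformly elliptic equation. Lin's estimate \cite{Li} bounds $\int_{B_{7/8}}|D^2u|^s$ for some $s=s(d,\delta)>0$. Apply the local maximum principle \cite[Theorem 9.20]{GT} with this exponent and let $z\to0$. We obtain $D_y^2u+N_1I\ge0$ in $B_{3/4}$.

Let $\tau$ be the trace of this matrix. Under Assumption \ref{as2} the equation gives $\delta\tau-N\le-u_{tt}\le N(\tau+1)$. Therefore
$$
|D_y^2u|^2+u_{tt}^2\le N_2(-u_{tt}\Delta_yu)+N .
$$
For a cutoff function $\chi\in C_0^\infty(B_{3/4})$, integration by parts yields
$$
-\int\chi^2u_{tt}\Delta_yu\le-\int\chi^2|D_yu_t|^2+N\int\chi|Du||D^2u| .
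$$
Since $|Du|\le N$, these two inequalities bound $\int\chi^2|D^2u|^2$. \qed

\section{Auxiliary results}\label{sec4}

We use two known facts; see \cite{Sa}, \cite{Ca}, and \cite[Chapter 8]{CC}. Let $H(x,\cdot)$ be convex and uniformly elliptic, with $H(x,0)=0$ and $|H(x,A)-H(x',A)|\le K|x-x'||A|$.

\smallskip
(A) Let $g(x,u)$ be bounded, Lipschitz, and nondecreasing in $u$. In a bounded convex domain, the equation $H(x,D^2u)=g(x,u)$ with continuous boundary data has a unique solution that is $C^2$ inside and continuous up to the boundary.

(B) For some $s>0$ we have
$\|u\|_{C^{2,s}(B_{1/2})}\le N(\sup_{B_1}|u|+\|H(\cdot,D^2u)\|_{C^s(B_1)})$.
Here $s$ and $N$ depend only on $d$, $K$, and the ellipticity.
\smallskip

For $X\in\bR^{10}$ and $\kappa\in(0,1)$ set
$$
Q=2\sum_{l=1}^5X_lX_{l+5},\qquad \cD=2\sum_{l=1}^5\partial_l\partial_{l+5},\qquad \cL=\Delta+\kappa(\sgn Q)\cD .
$$
It will matter that $\cD$ contains only mixed derivatives. The functions $w$ and $q$ below, and their construction, are those of Fern\'andez-Real \cite{FR}, transferred from $\bR^4$ to $\bR^{10}$. Related cone profiles appear in \cite{ST}.

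\begin{lem}\label{FRlem}
There are arbitrarily small $\sigma>0$ for which one can find $\kappa\in(0,1)$ and functions $w,q,q^\sharp$ on $\bR^{10}$, positively homogeneous of degrees $2+\sigma$, $\sigma$, $2+\sigma$, with the following properties.

(i) Away from the origin they are smooth in each closed cone $\{\pm Q\ge0\}$, and $w\in C^2$, $q,q^\sharp\in C^1$.

(ii) $\cD w=q$, and $q\sgn Q\ge c|Q||X|^{\sigma-2}$ with $c>0$.

(iii) $\cL w=\cL q=0$ and $\cL q^\sharp=q$ where $Q\neq0$.

(iv) There is a unit vector $\se$ with $Q(\se)=q(\se)=1$ and $Dq(\se)=\sigma\se$. The Hessian $\mathsf H$ of $q(X)q(X')$ at $(\se,\se)$ is invertible.
\end{lem}

\begin{proof}
In suitable orthonormal coordinates $(a,b)\in\bR^5\times\bR^5$ we have $Q=|a|^2-|b|^2$ and $\cD=\Delta_a-\Delta_b$. The substitution $a'=a/\sqrt{1+\kappa}$, $b'=b/\sqrt{1-\kappa}$ turns $\Delta+\kappa\cD$ into the Laplacian. As $\kappa\uparrow1$, the image of $\{Q>0\}$ increases to the complement of a subspace of codimension $5$. Hence the first Dirichlet eigenvalue $\sigma(\sigma+8)$ of its spherical section tends to zero.

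Let $q$ be the corresponding positive harmonic function of degree $\sigma$. It depends only on $|a|$ and $|b|$. Set $q^\sharp=(|a'|^2+|b'|^2)q/(20+4\sigma)$. Extend both functions oddly with respect to the interchange of $a$ and $b$. They are then $C^1$ across the cone and satisfy (iii). The inequality in (ii) is Hopf's lemma.

The unit normal $\mathsf n$ to the cone satisfies $Q(\mathsf n)=0$. Therefore $(\Delta+\kappa\cD)q^+$ and $(\Delta-\kappa\cD)q^-$ both equal $|Dq|$ times surface measure. By homogeneity there is no contribution from the origin. Thus $\Delta q+\kappa\cD|q|=0$ in distributions.

Since $2+\sigma$ is not an integer, $\Delta w=-\kappa|q|$ has a unique homogeneous solution of that degree. The function $\cD w-q$ is harmonic and homogeneous of degree $\sigma$, so it vanishes. Hence $\cL w=0$. The function $w$ depends only on $|a|$ and $|b|$, and its regularity near the cone follows from the ordinary differential equation for its angular part.

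Take $\se\in\{b=0\}$ and normalize so that $q(\se)=1$. The eigenvalues of $D^2q(\se)$ are $\sigma(\sigma-1)$ in the direction $\se$, $\sigma$ in the other $a$-directions, and $-\sigma(\sigma+3)(1+\kappa)/(5-5\kappa)$ in the $b$-directions. The off-diagonal blocks of $\mathsf H$ equal $\sigma^2\se\otimes\se$. So $\mathsf H$ is invertible if $\sigma<1/2$.
\end{proof}

We now fix notation for the rest of the paper. Let $m\ge3$ be an integer. Take $\sigma\le\sigma_0/m$ from Lemma \ref{FRlem}, where $\sigma_0\le1/100$ is an absolute constant. For small $\eps>0$ put
\begin{equation}\label{par}
h=\eps^4,\qquad\lambda=\eps^{100m},\qquad\mu=\lambda h,\qquad R=\lambda^{-\sigma}.
\end{equation}
The parameter $\eps$ is chosen last. Constants $N$ may depend on $m$, $\sigma$, and the dimension, but not on $\eps$.

We write $A\lesssim B$ if $A\le NR^cB$ with an \emph{absolute} exponent $c$. Only finitely many such exponents occur, and we take $\sigma_0$ so small that $R^c\le\eps^{-1/4}$ for all of them. Note that $e^{-R/N}$ is smaller than any fixed power of $\eps$. We write $\langle s\rangle=(1+|s|^2)^{1/2}$.

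The next two lemmas use the variables $Y=(Y^1,\dots,Y^M,Z)$, where $Y^j\in\bR^{10}$ and $Z=(Z_k)$. To each $k$ there corresponds a pair $j\ne j'$. Set $X^j=Y^j+\se$, and let $\cD_j$ be $\cD$ acting in $Y^j$. A subscript $h$ denotes convolution with a standard mollifier of radius $h$. Define
\begin{equation}\label{WS}
\begin{gathered}
W=h^{-1}\sum_jw_h(X^j),\qquad S_k^\sharp=\lambda^4Z_kq_h^\sharp(X^j)q_h^\sharp(X^{j'}),\\
S=\sum_kS_k^\sharp+\sum_kZ_k\Big(2q_h\otimes q_h+\lambda^2q_h^\sharp\otimes q_h+\lambda^2q_h\otimes q_h^\sharp\Big)(X^j,X^{j'}).
\end{gathered}
\end{equation}
Errors will be measured by the weight
$$
G=\sum_j\frac{\Omega_j}{\rho_j^2\theta_j},
$$
where
$$
\rho_j^2=|X^j|^2+h^2,\qquad
\theta_j^2=\frac{Q(X^j)^2}{\rho_j^4}+\frac{h^2}{\rho_j^2},\qquad
\Omega_j=1+\frac{|Z|^2}{\rho_j^2}.
$$
We have $\theta_j\le1$, and $\theta_j$ is comparable to $(d_j+h)/\rho_j$, where $d_j$ is the distance from $X^j$ to $\{Q=0\}$. Let $G_1$ be defined like $G$, with $1$ in place of $h$. Directly from the definitions,
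\begin{equation}\label{G1}
G_1\le G\le h^{-4}G_1,\qquad |D^2G_1|\le NG_1 .
\end{equation}
The weights $G^0$ and $G^0_1$ are obtained by putting $Z=0$. They also satisfy \eqref{G1}, and $G^0\le Nh^{-2}$.

\begin{lem}\label{resid}
Let $V=W+S$. For $|X^j|\le30R/\lambda$ and $|Z|\le R/\lambda$,
\begin{gather}
\Big|\Delta V+\kappa\sum_j|\cD_jV|-\lambda^2\Big(S-\sum_kS_k^\sharp\Big)\Big|+\lambda^3|D^2V|\lesssim hG,\label{r1}\\
|D^4V|\lesssim h^{-2}G,\qquad |D^2_\times V|^2\lesssim G.\label{r2}
\end{gather}
Here $D^2_\times$ denotes the second derivatives whose two variables do not belong to the same $Y^j$. If $S$ and $S_k^\sharp$ are replaced with zero, the estimates hold for all $Z$ with $G^0$ in place of $G$.
\end{lem}

\begin{proof}
We omit the index $j$ where possible. In this region $\rho^{\pm\sigma}\lesssim1$ and $\lambda\rho\lesssim1$. Lemma \ref{FRlem}(i) and homogeneity give
$$
|D^iq_h|+\lambda^2|D^iq_h^\sharp|\lesssim
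\begin{cases}\rho^{-i},&i\le2,\\ h^{3-i}\rho^{-3}\theta^{-1},&i=3,4,\end{cases}
$$
$$
|D^2w_h|\lesssim1,\qquad |D^4w_h|\lesssim\rho^{-2}\theta^{-1},\qquad |q_h-q|+\big||q|_h-|q|\big|\lesssim h/\rho .
$$
The product rule now gives \eqref{r2} and the bound for $\lambda^3|D^2V|$.

Since $\Delta_ZV=0$, we may write
$$
\Delta V+\kappa\sum_j|\cD_jV|=\sum_j\cL_jV+\kappa\sum_j\big(|\cD_jV|-\sgn Q(X^j)\,\cD_jV\big).
$$
Where $d_j>h$, mollification commutes with $\cL_j$. Without mollification, Lemma \ref{FRlem}(iii) would give $\sum_j\cL_jV=\lambda^2(S-\sum_k S_k^\sharp)$. Also $\cL w_h=\kappa(q_h\sgn Q-|q|_h)$. The error in the first sum is therefore
$$
\lesssim\sum_j\big(\rho_j^{-1}+|Z|\rho_j^{-2}\big)1_{\{d_j\le h\}}\lesssim hG .
$$

In the second sum, $\cD_jV=h^{-1}q(X^j)+E$ with $|E|\lesssim\Omega^{1/2}/\rho$. The $j$th term is at most $2|E|1_{\{|q|\le h|E|\}}$. If $d_j\le h$, this is $\lesssim\Omega/\rho\lesssim hG$. If $d_j>h$, then $|q|\gtrsim\theta$, and the term is at most $2hE^2/|q|\lesssim hG$.
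\end{proof}

\begin{lem}\label{barrier}
On $\{|X^j|\le30R/\lambda\}$ there is a smooth function $\Psi$ such that
$$
0\le\Psi\lesssim\sum_j\Omega_j,\qquad |D^2\Psi|\lesssim G,\qquad \tr(AD^2\Psi)\le-G .
$$
The last inequality holds for every symmetric $A$ that has eigenvalues in $[(1-\kappa)/2,\,2.1]$, has diagonal entries at least $0.99$, and has no entries coupling $Z$ with the $Y^j$. There is also a function $\Psi^0$, independent of $Z$, with the same properties for $G^0$ and $\Omega_j=1$. For it the condition on coupling entries is not needed.
\end{lem}

\begin{proof}
It suffices to treat one $j$ and then sum. Since $Y^j\in\bR^{10}$,
$$
\tr(AD^2\rho^{-2})\le(-2\cdot9.9+8\cdot2.1)\rho^{-4}=-3\rho^{-4},\qquad \tr(AD^2\log\rho)\ge5\rho^{-2}.
$$
Hence, for large $N$, the function $\Psi_1=|Z|^2\rho^{-2}+N\log(\lambda^{-2}/\rho)$ satisfies $\tr(AD^2\Psi_1)\le-\Omega\rho^{-2}$ and $\Omega\le\Psi_1\lesssim\Omega$.

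We have $\theta=|\tau|$, where $\tau=(Q/\rho^2,h/\rho)$ and $|D^i\tau|\le N\rho^{-i}$. Where $\theta\le1/2$ we also have $|D\tau_1|\ge1/(2\rho)$. The function $|\tau|^{1+\sigma}$ on $\bR^2$ has Hessian at least $\sigma|\tau|^{\sigma-1}I$. Using $|D^i\Omega|\le N\Omega\rho^{-i}$, we obtain
$$
\tr\big(AD^2(\Omega\theta^{1+\sigma})\big)\ge(N_1^{-1}\theta^{\sigma-1}-N_1)\Omega\rho^{-2}
$$
for some $N_1\ge1$. Since $\theta\ge\lambda^2$, we have $\theta^\sigma\ge R^{-2}$. So $N_1R^2(N_1\Psi_1-\Omega\theta^{1+\sigma})$ has the required properties. For $\Psi^0$, omit the terms containing $Z$.
\end{proof}

In the next lemma only the integral of the coefficients with respect to $t$ matters.

\begin{lem}\label{mp}
Let $T\le12$, and let $\cM=\partial_t^2+\tr(AD_y^2)-c$ be a uniformly elliptic operator with bounded coefficients in $\{|t|<T,\ |y|<\rho\}$. Suppose that $c\ge0$, $\tr A\le\mathsf a(|t|)$, and $\int_0^T\mathsf a\le K$. Let $E\in W^2_{\infty,\mathrm{loc}}$ be continuous up to the boundary and satisfy $\cM E\ge-g(|t|)$. Suppose that $E\le E_1$ for $|t|=T$ and $E\le E_2$ for $|y|=\rho$. Here $\mathsf a$ and $g$ are bounded, and $g,E_1,E_2\ge0$. Then
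$$
E\le E_1+12\int_0^Tg+NE_2e^{(|y|-\rho)/N},\qquad N=N(K).
$$
\end{lem}

\begin{proof}
Let $b$ and $b_1$ be even, with $b''=-\mathsf a$, $b(T)=1$, $b_1''=-g$, and $b_1(T)=0$. Then $1\le b\le1+12K$. For $c_0=1/(2+24K)$, the function $be^{c_0\langle y\rangle}$ is a supersolution. Compare $E$ with $E_1+b_1+E_2be^{c_0(\langle y\rangle-\rho)}$ by the Aleksandrov maximum principle.
\end{proof}

Let $\Theta$ be a smooth convex function on $\bR^n$ such that $D\Theta$ and the \emph{intercept} $\Theta(z)-z\cdot D\Theta(z)$ are bounded. Put
$$
\hat\Theta(\xi_0,\xi)=\sup_z\big[D\Theta(z)\cdot\xi+(\Theta(z)-z\cdot D\Theta(z))\xi_0\big].
$$
This function is convex and positively homogeneous, and it equals $\xi_0\Theta(\xi/\xi_0)$ for $\xi_0>0$. For $f\in C_0^2(\bR^n)$ we instead put $\hat f=\xi_0f(\xi/\xi_0)$ for $\xi_0>0$, and $\hat f=0$ otherwise. In both cases the Lipschitz constants in $\xi$ and $\xi_0$ are bounded by the suprema of the absolute values of the gradient and of the intercept.

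\begin{lem}\label{hom}
If $\Theta+f$ is convex and $0\le s\le1$, then $\hat\Theta+s\hat f$ is convex.
\end{lem}

\begin{proof}
The function is convex on $\{\xi_0>0\}$, and it equals $\hat\Theta$ near every other nonzero point. Hence it is convex on each line that misses the origin, and by continuity on all lines.
\end{proof}

The last lemma is the swapping argument of Sauer and Spencer \cite{SaS}.

\begin{lem}\label{pack}
Let $\Gamma_1$ and $\Gamma_2$ be graphs of maximal degrees $D_1$ and $D_2$ on a set divided into blocks of size greater than $2D_1D_2+1$. Then some block-preserving permutation makes $\Gamma_1$ edge-disjoint from $\Gamma_2$.
\end{lem}

\begin{proof}
Suppose that $\{k,l\}$ is a common edge. The block of $k$ contains a vertex $k_1\ne l$ that is not joined to $k$ by a walk made of one edge from each graph. Interchanging $k$ and $k_1$ in $\Gamma_1$ lowers the number of common edges.
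\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

Fix $m\ge3$ with $1/m<\alpha$, and use the notation \eqref{par}. We then choose a large multiple $p$ of $m$, a large integer $M$, and finally $\eps$. The dimension is $d_0=n+1$, where $n=10mM$. The operator is built from stages $i=0,\dots,J-1$, and all estimates are uniform in $i$ and $J$. All functions are even in $t$ and are described for $t\ge0$.

\subsection*{Variables and scales}
Divide the indices of $y$ into $m$ blocks of size $10M$. At stage $i$ the block with number $i \bmod m$ is \emph{active}, and all other indices are \emph{passive}. Each stage carries two structures.

First, the active block is divided into $M$ ordered groups of ten indices, labeled by $j\in\mathbb Z_M$. The passive indices $k$ are put in bijection with the pairs $\{j,j'\}=\{j,j+a\}$, $1\le a\le10(m-1)$. For each $k$, join all pairs of indices in the union of $\{k\}$ and its two groups. This gives a graph $\Gamma_i'$.

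Second, there is a polynomial
$$
P=y_{0'}y_{0''}+\sum_{k=1}^ny_ky_{k'}y_{k''}.
$$
All primed indices are active, no monomial repeats a variable, and no two monomials have two variables in common. For example, identify each block with $\mathbb Z_{10M}$. If $k$ is the element $a$ of block $b\in\{1,\dots,m\}$, take $k'=a+4^b$ and $k''=a+3\cdot4^b$ in the active block. Take $0'=0$ and $0''=1$ there. Joining indices that occur in a common monomial gives a graph $\Gamma_i''$.

The degrees of these graphs are bounded in terms of $m$. By Lemma \ref{pack}, for large $M$ we can relabel each structure within the blocks so that the $2p$ graphs $\Gamma_i',\Gamma_i''$, $0\le i<p$, are pairwise edge-disjoint. We then repeat the structures with period $p$.

We use several systems of coordinates. \emph{Level $0$} is the original one. If $(t,y,u)$ are the coordinates of level $i$, then the \emph{core coordinates} $(T,Y,\tilde u)$ of stage $i$ are given by
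$$
t=\lambda^2T,\qquad
y_k=\begin{cases}\lambda Y_k,&k\text{ active},\\ \lambda\mu Y_k,&k\text{ passive},\end{cases}
\qquad u=U_c\tilde u,\quad U_c=\eps^2h\lambda^{2+\sigma}.
$$
We write $Y=(Y^1,\dots,Y^M,Z)$ as in Section \ref{sec4}. The coordinates $(t',y',u')$ of level $i+1$ are given by
$$
t=\ell t',\qquad Y=\eps y',\qquad\tilde u=\eps^3u',\qquad\text{where }\ \ell=\lambda\eps\mu^{1-1/m}.
$$
Thus $u=Uu'$ with $U=\eps^9\lambda^{2+\sigma}$. After $m$ stages, every independent variable has been contracted by the same factor $\ell^m$. Since $\ell=\eps^{200m-95-4/m}$,
\begin{equation}\label{scales}
\begin{gathered}
U=\ell^\gamma\ \text{ with }\ 1<\gamma<1+1/m,\qquad \nu:=\lambda^2\eps^2/\ell\le\eps^{97},\\
U/\ell\le\eps^{100},\qquad U/\ell^2\ge\lambda^{-1}.
\end{gathered}
\end{equation}

In every system we normalize the equation so that the second derivative in the first variable has coefficient $1$. Functions that are added to $u$ are rescaled like $u$. For instance, the functions \eqref{WS}, defined in core coordinates, become at level $i$
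\begin{equation}\label{WSi}
W=\eps^2\sum_jw_\mu(y^j+\lambda\se),\qquad
S_k^\sharp=\eps^2R\,y_k\,q_\mu^\sharp(y^j+\lambda\se)\,q_\mu^\sharp(y^{j'}+\lambda\se).
\end{equation}
Here the subscript $\mu$ denotes mollification of radius $\mu$.

\subsection*{Recovering the position from the Hessian}
At level $i$ set
$$
\xi_k[u]=\eps^{-1}u_{y_{k'}y_{k''}}\quad(0\le k\le n),\qquad\xi=(\xi_1,\dots,\xi_n).
$$
Then $\xi_0[\eps P]=1$ and $\xi[\eps P]=y$. At level $i+1$ the same quantity $\xi_0$ is $\eps^6R^{-1}u_{y_{0'}y_{0''}}$.

Let $C$ be the Taylor polynomial of degree $3$, at $Y=0$, of $2\sum_kZ_kq(X^j)q(X^{j'})$. At level $i+1$, with $\bar y=(y^j,y^{j'})$, it is
$$
C=\sum_ky_k\big(2\eps^{-2}+2\sigma\eps^{-1}(\se,\se)\cdot\bar y+\mathsf H\bar y\cdot\bar y\big).
$$
In these coordinates define a vector $\zeta[u]\in\bR^n$ as follows. For passive $k$ let $\zeta_k[u]=(2\sigma^2)^{-1}(\se\cdot D_{y^j})(\se\cdot D_{y^{j'}})u$. For each group $j$ choose one $k$ whose pair contains $j$, and let $\zeta^j[u]$ be the $y^j$-part of $\frac12\mathsf H^{-1}D_{\bar y}u_{y_k}$. Then
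$$
\zeta[C]=y+\zeta^*,\qquad \zeta^{*j}=\frac{\se}{(2\sigma-1)\eps},\qquad\zeta^*_k=0\ \text{ for passive }k .
$$
Note that $\xi_0$ and $\xi$ involve only edges of $\Gamma_i''$, while $\zeta$ and $\cD_j$ involve only edges of $\Gamma_i'$. Moreover, $\zeta$ involves only $D^2_\times$.

\subsection*{The operator}
Let $\beta_0\in C_0^\infty(0,1)$ be nonnegative with integral $1$. At level $i$ put
$$
\beta^-(t)=\lambda^{-3}\beta_0\big(\lambda^{-3}(t-12\ell)\big),\qquad\beta^+(t)=\beta^-(t-1).
$$
We call the intervals $[12\ell,12\ell+\lambda^3]$ and $[1+12\ell,1+12\ell+\lambda^3]$ the \emph{lower} and \emph{upper layers}. In core coordinates, $\beta^\pm$ denote the corresponding densities of integral $1$. Fix also $\beta\in C_0^\infty(2,10)$ with $0\le\beta\le1$ and $\beta=1$ on $[3,9]$.

The linear part of the operator is $L=\partial_t^2+\sum_ka_k(t)\partial_k^2$. It consists of $\partial_t^2+\lambda^p\Delta_y$, written at level $0$, and of three terms for each stage $i$:
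$$
\begin{array}{ll}
\beta^+\Delta_y&\text{at level }i,\\[2pt]
\beta^-\sum_k(1-c_k)\partial_{Y_k}^2&\text{in core coordinates},\\[2pt]
\beta\Delta_y&\text{at level }i+1.
\end{array}
$$
Here $c_k=\int_0^{T_0}a_k\,dT$ in core coordinates, with $T_0=12\ell/\lambda^2$. These numbers are defined by downward induction on $i$. The same induction gives
\begin{equation}\label{cond}
\int_0^{12}a_k\,dt\le12\ \text{ at every level},\qquad0\le c_k\le12\nu .
\end{equation}

Next we define three convex functions. At level $i$ let
$$
\varphi(y)=\sum_k\varphi_k(y_k)=\frac{\eps}{R}\Big(\sum_{k\text{ active}}\langle y_k\rangle+\sum_{k\text{ passive}}\mu\langle y_k/\mu\rangle\Big).
$$
Let $\chi$ be a standard cutoff function of the active variables, equal to $1$ in the ball of radius $20R$ and supported in the ball of radius $30R$. For passive $k$, let $\chi_k$ be a standard cutoff function of $y_k$, equal to $1$ for $|y_k|\le R\mu$ and to $0$ for $|y_k|\ge2R\mu$. Using \eqref{WSi}, set
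$$
\Theta^+=\varphi-\chi W,\qquad\Theta^-=\varphi+\chi W+\chi\sum_k\chi_kS_k^\sharp .
$$
The Hessian of $\chi W$ is $\lesssim\eps^2$, and on its support the Hessian of $\varphi$ in the active variables is $\gtrsim\eps$. In the active variables together with $y_k/\mu$, the Hessian of $\chi\chi_kS^\sharp_k$ is $\lesssim\eps^2\mu$, and on its support that of $\varphi$ is $\gtrsim\eps\mu$. Hence $\Theta^\pm$ are convex. Their gradients and intercepts are bounded by $N\eps/R$.

With $\phi(z)=R^{-1}\sum_k\langle z_k\rangle$, set
$$
\Theta(z)=\phi(z-\zeta^*)-\phi(-\zeta^*)-D\phi(-\zeta^*)\cdot z .
$$
Its gradient is bounded by $N/R$ and its intercept by $N/\eps$. Also $0\le\Theta(z)\le|z|^2$, and $D^2\Theta\ge R^{-4}I/N$ for $|z-\zeta^*|\le6R$.

Let $\mathcal K$ be the set of collections $f=(f_1,\dots,f_{J-1})$ of functions $f_i(t,z)$ such that
$$
\operatorname{supp}f_i\subset\{4\le|t|\le8,\ |z-\zeta^*|\le6R\},\qquad\|f_i\|_{C^{2,1}}\le R^{-5}.
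$$
Here $\zeta^*$ is that of stage $i-1$. The set $\mathcal K$ is convex and compact in $C^2$, and each $\Theta+f_i(t,\cdot)$ is convex. Put $f_J=0$.

Fix a cutoff function $\psi(y)$ that equals $1$ for $|y|\le7R$ and $0$ for $|y|\ge8R$. The operator $F^f[u]$ is $Lu$ plus the following terms for each stage $i$:
\begin{align}
&\beta^+\hat\Theta^+(\xi_0[u],\xi[u])+\beta^-\Big(\hat\Theta^-(\xi_0[u],\xi[u])+\kappa\sum_j|\cD_ju|\Big)&&\text{at level }i,\label{N1}\\
&\beta\hat\Theta(\xi_0[u],\zeta[u])+(1-\psi(y))\hat f_{i+1}(t,\xi_0[u],\zeta[u])&&\text{at level }i+1.\label{N2}
\end{align}
It is positively homogeneous in $D^2u$, and it is convex by Lemma \ref{hom}. It depends on $y$ only through $\psi$.

For any $u$ and $v$ we have
\begin{equation}\label{lin}
F^f[u]-F^f[v]=(u-v)_{tt}+\tr\big(AD^2_y(u-v)\big),\qquad A_{kk}=a_k,
\end{equation}
because \eqref{N1} and \eqref{N2} contain only mixed derivatives. Apart from the term $\lambda^p\Delta_y$, the matrix $A$ is a sum of three kinds of matrices:
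\begin{itemize}
\item $\beta^+(I+O(1/R))$ at level $i$;
\item $\beta^-A'$ in core coordinates, where $A'$ is as in Lemma \ref{barrier};
\item $\beta(I+O(1/R))$ at level $i+1$.
\end{itemize}
The ratios of the scales of different variables are periodic in $i$. Hence $F^f$ is uniformly elliptic with a constant $\delta$ independent of $J$ and $f$. All of this remains true if $\psi$ is replaced with $0$.

\subsection*{Comparison functions}
Let $\mathcal B_i=\{|t|<12,\ |y|<20R\}$ at level $i$. These cylinders are nested. Starting with $\Pi_0=0$, we define functions $\Pi_i$ on $\mathcal B_i$ inductively.

At level $i$, solve $Ls_k=-(\beta^++\beta^-)\varphi_k(y_k)$ for $s_k(t,y_k)$ in the rectangle $|t|<12$, $|y_k|<30R$, with zero boundary values. Put
$$
\Pi_i'=\Pi_i+\eps P+\sum_ks_k .
$$

Let $\mathcal P$ be $C$ plus the Taylor polynomial of $W$ of degree $7$ at $Y=0$. At level $i+1$, let $\tilde{\mathcal P}$ be the solution of $L\tilde{\mathcal P}=0$ that is a polynomial in $y$ and equals $\mathcal P$ for $|t|=12$. Its coefficients are found by integrating twice in $t$, starting with the highest degree. Each monomial of $\mathcal P$ produces a polynomial in its own variables, and $C$ changes only by terms affine in $y$.

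The function $\Theta(y+\zeta^*)$ is a sum of functions $\Theta_k(y_k)$. At level $i+1$, solve $Ls_k'=-\beta\Theta_k(y_k)$ in the same rectangle, with zero boundary values. Put
$$
\Pi_{i+1}=\Pi_i'+\tilde{\mathcal P}+\sum_ks'_k .
$$
The functions $s_k$ and $s_k'$ have no mixed derivatives in $y$. Therefore they do not affect \eqref{N1} or \eqref{N2} at any stage.

At level $i$ let $\vartheta''=\beta^+-\beta^-$, with $\vartheta=1$ below the lower layer. Then $\vartheta=0$ above the upper layer. We have $\vartheta\le\lambda^3$ in the upper layer and $1-\vartheta\le\lambda^3$ in the lower one.

In core coordinates let $b_k''=a_k1_{\{T<T_0\}}-c_k\beta^-$, with $b_k'(0)=0$ and $b_k=0$ above the lower layer. By \eqref{cond},
\begin{equation}\label{bk}
|b_k|\le N\eps^2\ \text{ everywhere},\qquad|b_k|\le N\nu\lambda\ \text{ for }T\ge T_0 .
\end{equation}
Set $\mathcal TV=\vartheta V-\sum_kb_kV_{Y_kY_k}$ and
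$$
v_i=\Pi_i'+\mathcal TW,\qquad v_i^+=\Pi_i'+\mathcal T(W+S).
$$
We use $v_i$ in $\mathcal B_i$. We use $v_i^+$ in the smaller set
$$
\mathcal B_i^+=\{|t|<t^*,\ |Y|<R/\lambda\},\qquad t^*=1+12\ell,
$$
where $t$ is measured at level $i$.

Finally, let $\Lambda(t,y)=R^2\Lambda_0(t,y/R)$ be a nonnegative smooth function that equals $R^2$ on $\{5\le|t|\le7,\ |y|\le4R\}$ and is supported in $\{4\le|t|\le8,\ |y|\le5R\}$. For $1\le i<J$, the \emph{penalty} at level $i$ is
$$
K_i=\Lambda\arctan(u-v_i).
$$
By (A), for each $f\in\mathcal K$ there is a unique classical solution of
\begin{equation}\label{pen}
F^f[u]=\sum_{i=1}^{J-1}K_i\ \text{ in }\mathcal O=\{|t|<7,\ |y|<4R\},\qquad u=v_0\ \text{ on }\partial\mathcal O,
\end{equation}
where everything is written at level $0$. By uniqueness, $u$ is even in $t$.

\subsection*{The error in the equation}
Call a term of the equation \emph{negligible} if, at level $i$, it is bounded by a function $g(|t|)$ with $\int_0^{12}g\lesssim\lambda^3$. Observe that $\lambda^3\le U_ch$.

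\begin{lem}\label{res}
Let $p$ be large, depending only on $m$. In the core coordinates of stage $i$ there is a bounded function $g(T)$, vanishing for $T>T_0$, such that $g\ge\sum_ka_k$ on $(0,T_0)$ and $\int g\le N\nu$. Up to negligible terms,
\begin{align}
|F^f[v_i^+]|+\sum_{l>i}|K_l|&\lesssim(h\beta^-+h^{-2}g)G&&\text{in }\mathcal B_i^+,\label{e1}\\
\Big|F^f[v_i]-\lambda^2\beta^-\sum_k\chi_kS_k^\sharp\Big|+\sum_{l>i}|K_l|&\lesssim(h\beta^-+h^{-2}g)G^0&&\text{in }\mathcal B_i.\label{e2}
\end{align}
\end{lem}

\begin{proof}
We first discard the interactions between different stages. In this proof $c(m)$ denotes exponents that depend only on $m$. Put $H_l=(U/\ell^2)^l$.

The mixed $y$-derivatives of second order of the functions introduced at stage $l$ vanish except on the edges of $\Gamma_l'\cup\Gamma_l''$. At level $0$ they are bounded by $\lambda^{-c(m)}H_l$ on the sets where we use them. Thus the nonlinear terms of stage $l$ depend only on functions introduced at stages $l,l-p,l-2p,\dots$. By \eqref{scales}, the stages $l-p,l-2p,\dots$ contribute at most $\lambda^{p-c(m)}H_l$, on an interval of $t$ of length at most $12\ell^l$.

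Only the terms of stages $l\ge i-1$ meet $\mathcal B_i$, and $H_l\ell^l$ decreases geometrically. So the sum of these contributions is negligible for large $p$. The effect of $\lambda^p\Delta_y$ on $\mathcal TW$ and $\mathcal TS$ for $T>T_0$ is negligible as well.

After these omissions, the nonlinear terms of the stages $l>i$ vanish. For stage $i-1$, if $i\ge1$, we have $\xi_0=1$ and $\zeta=y+\zeta^*$. The term with $f_i$ is then zero, and $\beta\Theta$ is canceled by the functions $s_k'$. For stage $i$ we have $\xi_0=1$ and $\xi=y$, and the terms with $\varphi$ are canceled by the functions $s_k$. It remains to examine three regions, with $V=W+S$ or $V=W$.

The upper layer concerns only $v_i$. There $\vartheta''W$ cancels $-\beta^+W$, and the remainder $\beta^+\vartheta\Delta W$ is negligible.

In the lower layer, $F^f[v_i^+]$ equals $\beta^-$ times
$$
\Delta V+\kappa\sum_j|\cD_jV|-\lambda^2V+\lambda^2W+\lambda^2\sum_kS^\sharp_k+O\big(\lambda^3|D^2V|+\nu\lambda|D^4V|\big).
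$$
By Lemma \ref{resid}, this expression is $\lesssim hG$ in absolute value. The computation for $v_i$ is the same, except that the source $\lambda^2\sum\chi_kS_k^\sharp$ is not canceled.

For $T<T_0$ we have $L\mathcal TV=-\sum_{k,l}a_kb_l\partial_k^2\partial_l^2V$. Since $f_{i+1}$ vanishes for $|z|\le1$, we have $|\Theta(z)|+|f_{i+1}(t,z)|\le N|z|^2$. Hence \eqref{N2}, written in core coordinates, is bounded by
$$
N\sum_ka_k\big(\eps^{-1}|D_\times^2V|^2+|D^4V|\big).
$$
Both contributions are covered by \eqref{r2}.

Finally, $|K_l|\le NR^2$ at level $l$. In core coordinates, $\sum_{l>i}|K_l|$ is therefore bounded by a function of $T$ with integral at most $NR^2\eps\nu\sum_{l\ge0}(U/\ell)^l\le\nu$. We include this function in $g$. These penalties are supported in $\{|Y|\le1/2\}$, where $G^0\ge1/N$.
\end{proof}

\begin{lem}\label{close}
For every $f\in\mathcal K$ and $1\le i<J$, the solution of \eqref{pen} satisfies, at level $i$,
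\begin{equation}\label{ind}
|u-v_i|\lesssim\eps\qquad\text{for }|t|\le12,\ |y|\le10R .
\end{equation}
\end{lem}

\begin{proof}
Suppose that either $i=0$, or $|u-v_i|\le1$ in the cylinder of \eqref{ind}. We prove \eqref{ind} for $i+1$. Since only the bound $1$ is used, constants do not accumulate.

Let $\cM$ be the operator in \eqref{lin}, for $v=v_i$ or $v=v_i^+$ as appropriate. We write $K_i=c\,(u-v_i)$ and include $-c$ in $\cM$. Here $c\ge0$, and $c\ge\Lambda/2$ if $i\ge1$. The effect of $\lambda^p\Delta_y$ on the barriers below is negligible for $T>T_0$, and we omit it.

\emph{Step 1. A barrier for the error in the equation.}
In core coordinates let $b''=-g+\beta^-\int g$, with $b'(0)=0$ and $b=0$ above the lower layer. Then $b\ge0$, and $b$ satisfies \eqref{bk}. Put
$$
\tilde\Psi=\Psi+h^{-10}bG_1 .
$$
We use Lemma \ref{barrier} and \eqref{G1}. In the lower layer,
$$
\cM\tilde\Psi\le\beta^-(-G+Nh^{-10}\nu G_1)\le-\tfrac12\beta^-G .
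$$
For $T<T_0$ we have $\tr A\le g$ and $|D^2\Psi|\le h^{-5}G_1$. Therefore
$$
\cM\tilde\Psi\le gG_1\big(Nh^{-5}-h^{-10}(1-N\eps^2)\big)\le-h^{-5}gG .
$$
Thus, in $\mathcal B_i^+$, the right side of \eqref{e1} is at most $-2h\cM\tilde\Psi$.

Define $\tilde\Psi^0$ in the same way. It depends only on $T$ and the active variables. By Lemma \ref{barrier}, it is a supersolution also in the upper layer and on the support of $\beta$ at level $i$. So it serves for \eqref{e2} in all of $\mathcal B_i$.

\emph{Step 2. The estimate at $t=t^*$.}
We work at level $i$ in $\{|t|<7,\ |y|<4R\}$. By \eqref{WSi}, the source subtracted on the left of \eqref{e2} is
$$
\lesssim\eps^2\mu\beta^-\sum_{k\text{ passive}}1_{\{|y_k|\le2R\mu\}} .
$$
For passive $k$ put $\tilde a_k=\mu^{-2}a_k1_{\{t<12\ell\}}+(1-c_k)\beta^-$. This function has integral $1$. Let $\vartheta_k''=\beta^+-\tilde a_k$, with $\vartheta_k'(0)=0$ and $\vartheta_k=0$ above the upper layer. Then $0\le\vartheta_k\le2$, and $\vartheta_k\le\lambda^3$ for $t\ge t^*$. With $\tau=y_k/(R\mu)$, set
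$$
\Psi_k=\vartheta_k\langle\tau\rangle^{-3}+2(R\mu)^2\big(\langle4/\mu\rangle-\langle\tau\rangle\big)\ge0 .
$$
Since $\langle\tau\rangle''=\langle\tau\rangle^{-3}$ and $A_{kk}=a_k$,
$$
\cM\Psi_k\le\langle\tau\rangle^{-3}\Big[\tilde a_k\Big(\frac N{R^2}-1\Big)+\beta^+\Big(\frac{N\lambda^3}{(R\mu)^2}-1\Big)\Big]\le-\tfrac14\beta^-\langle\tau\rangle^{-3}.
$$
Moreover, $\Psi_k\lesssim\mu$ at $t=t^*$.

If $i\ge1$, then $\Psi_*=2e^{-R}\cosh(R(|t|-5)_+/2)$ is a supersolution, because $c\ge R^2/2$ for $5\le|t|\le7$. It is at least $1$ for $|t|=7$. If $i=0$, then $u=v_0$ on the boundary, and we take $\Psi_*=0$.

Apply Lemma \ref{mp} to
$$
\pm(u-v_i)-\Psi_*-NR^{c_1}\Big(U_ch\tilde\Psi^0+\eps^2\mu\sum_k\Psi_k\Big),
$$
with a suitable absolute exponent $c_1$. Since $\eps^2\mu^2=RU_ch$, we obtain
\begin{equation}\label{top}
|u-v_i|\lesssim U_ch\qquad\text{for }|t|=t^*,\ |y|\le3R .
\end{equation}
We also obtain $|u-v_i|\le1$ for $|t|\le t^*$, $|y|\le3R$.

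\emph{Step 3. The estimate at $T=T_0$.}
We now measure $u$ in core units. By \eqref{top} and the bound $\vartheta(t^*)\le\lambda^3$, we have $|u-v_i^+|\lesssim h$ on the bases of $\mathcal B^+_i$. On its lateral boundary $|u-v_i^+|\le\lambda^{-N}$.

The set $\mathcal B_i^+$ does not meet the upper layer. Hence, in the variables $(t,\lambda Y)$, the integrals of all the coefficients $a_k$ are at most $2$. Use \eqref{e1} and Step 1, and apply Lemma \ref{mp} to $\pm(u-v_i^+)-NR^{c_1}h\tilde\Psi$. For $|Y|\le1/2$ this gives
\begin{equation}\label{core}
|u-v_i^+|\lesssim h\ \text{ at }|T|=T_0,\qquad|u-v_i^+|\le\lambda^{-N}\ \text{ for }|T|\le T_0 .
\end{equation}

\emph{Step 4. The next level.}
For $|Y|\le20R\eps$ the points $X^j$ are close to $\se$, where $w$, $q$, and $q^\sharp$ are smooth. Taylor's formula and \eqref{bk} give, at $|T|=T_0$,
$$
|\mathcal T(W+S)-\mathcal P|\lesssim h^{-1}\eps^8+\eps^4+h\lesssim h .
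$$
Pass to level $i+1$, and note that $h/\eps^3=\eps$. At $|t|=12$ we have $v_{i+1}-\Pi_{i+1}=\eps P$, where $P$ is the polynomial of stage $i+1$. So \eqref{core} yields $|u-v_{i+1}|\lesssim\eps$ on the bases of $\mathcal B_{i+1}$. On its lateral boundary $|u-v_{i+1}|\le\lambda^{-N}$.

Now use \eqref{e2} for stage $i+1$, together with $G^0\le Nh^{-2}$. Passing from core coordinates to level $i+1$ multiplies integrals of terms of the equation by $U_c/\lambda^2\le\eps^2h$. Hence $|F^f[v_{i+1}]|+\sum_{l>i+1}|K_l|$ is bounded by a function of $t$ whose integral is $\lesssim\eps^2$. The penalty $K_{i+1}$ has the sign of $u-v_{i+1}$. One more application of Lemma \ref{mp} proves \eqref{ind} for $i+1$.
\end{proof}

\subsection*{Removing the penalty}

\begin{lem}\label{fix}
There is $f\in\mathcal K$ for which the solution $u_J$ of \eqref{pen} satisfies $F_J[u_J]=0$ in $\mathcal O$. Here $F_J$ is obtained from $F^f$ by replacing $\psi$ with $0$.
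\end{lem}

\begin{proof}
Take $f\in\mathcal K$ and $1\le i<J$. We work at level $i$ in $\{3<t<9,\ |y|<10R\}$, and $\xi_0$, $\zeta$ refer to stage $i-1$. In this region the $a_k$ are constants close to $1$, and $v_i=\Pi_i'$.

The pair $(\xi_0[v_i],\zeta[v_i])$ differs from $(1,y+\zeta^*)$ only through polynomials in $y$ introduced at the stages $i-1-p$, $i-1-2p,\dots$. As in Lemma \ref{res}, this difference is at most $\lambda^3$ if $p$ is large. The same holds for its derivatives up to order $6$. Indeed, the scales decrease from level to level, and higher derivatives in $t$ are expressed through derivatives in $y$ by the linear equation that these polynomials satisfy. Hence $\|F^f[v_i]\|_{C^6}\le\eps$ in this region.

The function $E=u-v_i$ satisfies $H(x,D^2E)=K_i-F^f[v_i]$, where $H(x,D^2E)=F^f[v_i+E]-F^f[v_i]$. The operator $H$ satisfies the assumptions of (B) with constants independent of $\eps$. To see this, note that $|\zeta^*|\le N/\eps$, whereas $\xi_0$ carries the factor $\eps^6$.

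By \eqref{ind}, the Krylov--Safonov estimate, and (B), we get $\|E\|_{C^{2,s}}\lesssim\eps$ in a slightly smaller cylinder. There the function
$$
\Xi(t,y)=\zeta[u]/\xi_0[u]
$$
differs from $y+\zeta^*$ by less than $1$. So the term $(1-\psi)\hat f_i$ vanishes. Near the Hessian of $u$, the rest of the operator is smooth with bounded derivatives. Differentiating the equation three times and using Schauder estimates, we find
$$
\|E\|_{C^{5,s}}+\|\Xi-y-\zeta^*\|_{C^3}\lesssim\eps
$$
in a neighborhood of $\{4\le t\le8,\ |y|\le9R\}$.

Thus $\Xi(t,\cdot)$ is a diffeomorphism of $\{|y|<9R\}$ onto its image. Define $f_i^*$ by
\begin{equation}\label{fstar}
f_i^*(t,\Xi(t,y))=-K_i(t,y)/\xi_0[u](t,y),
\end{equation}
extend it by zero, and make it even in $t$. It has the support required in $\mathcal K$. Its $C^3$-norm is $\lesssim\eps$, so its $C^{2,1}$-norm is at most $R^{-5}$. Hence $f\mapsto f^*$ maps $\mathcal K$ into itself.

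This map is continuous. Indeed, solutions of \eqref{pen} are compact in $C(\bar{\mathcal O})\cap C^2_{\mathrm{loc}}(\mathcal O)$ as $f$ varies, they are unique, and the bounds above are uniform in $f$. By Schauder's theorem there is a fixed point.

At a fixed point, \eqref{fstar} says that $\hat f_i(t,\xi_0[u],\zeta[u])=-K_i$ for $|y|<9R$. Since $\psi=1$ on the support of $K_i$, we have $\psi\hat f_i=-K_i$ everywhere. Therefore \eqref{pen} is the equation $F_J[u]=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The operators $F_J$ do not depend on $y$. They have the form $u_{tt}+H_J(t,D^2_yu)$, where $H_J$ is convex and positively homogeneous. They share the ellipticity constant $\delta$, and they are Lipschitz in $t$ on compact subsets of $\{t\ne0\}$, uniformly in $J$. The boundary data in \eqref{pen} are bounded uniformly in $J$, and hence so are the $u_J$.

By Theorem \ref{pos} and (B), along a subsequence $F_J\to F$ locally uniformly for $t\ne0$, and $u_J\to u$. The latter convergence holds in $C^1(\bar B_2)$, weakly in $W^2_2(B_2)$, and in $C^2$ locally off $\{t=0\}$.

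Let $\mathcal A$ be the set of symmetric matrices that satisfy the conditions of Assumptions \ref{as1} and \ref{as2}. For $t\ne0$, $F$ is the support function of a compact convex subset of $\mathcal A$ that depends continuously on $t$. Let $a(\omega,t)$ be the point of this subset nearest to $\omega\in\mathcal A$, and put $a(\omega,0)=I$. This represents $F$ in the form \eqref{bell}, and the same applies to $F_J$. Assertions (i) and (iii) follow.

To prove (ii), let $i<J$ be a positive multiple of $m$. At level $i$ and $t=5$, we have $\xi_0[v_i]\ge1/2$, where $\xi_0$ belongs to stage $i-1$. That is, $(v_i)_{y_{0'}y_{0''}}\ge\eps^{-6}R/2$. By \eqref{ind}, the mixed second difference of $u_J$ at $(5,0)$, with unit steps in these two variables, is at least $1$.

For such $i$, the independent variables of level $i$ are obtained from the original ones by a dilation with factor $\ell^i$. Letting $J\to\infty$, we get
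$$
\inf_{l\ \mathrm{affine}}\ \sup_{B_{6\ell^i}}|u-l|\ge\tfrac14U^i=\tfrac14(\ell^i)^\gamma .
$$
Since $\gamma<1+\alpha$, this proves (ii).

For $d>d_0$, add the Laplacian in the new variables to $F$ and $F_J$, and keep $u$ and $u_J$ unchanged.

Finally, let $\bar u$ be as in (iv), and let $\rho<1$. Aleksandrov's estimate gives
$$
\sup_{B_\rho}|u_J-\bar u|\le\sup_{\partial B_\rho}|u_J-\bar u|+N(d,\delta)\|F_J[\bar u]\|_{L_d(B_\rho)} .
$$
The last term tends to zero by dominated convergence. Letting $J\to\infty$ and then $\rho\uparrow1$, we obtain $\bar u=u$.
\end{proof}

\end{document}
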